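\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{fact}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\mm{\mathfrak m}
\def\ia{\mathfrak a}
\def\Jac{{\rm Jac}}
\def\ev{{\rm ev}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{On quantum cohomology rings of symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the quantum cohomology ring of the $n$-th symmetric product of a complex curve of genus $g$ for all $n<g-1$, together with a residue formula for its structure constants. This settles the range left open by Bertram and Thaddeus. The big quantum product turns out to be a trivial deformation of this ring.

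As a consequence, the ring is isomorphic to the Seiberg--Witten--Floer ring of the product of the curve with a circle, as suggested by Mu\~noz and Wang.

We also show that the natural strengthening of the last statement is false: if $g$ is large compared to $g-1-n$, then no isomorphism between the two rings commutes with the action of the first homology of the curve.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $X$ with an ample class $v$, the \emph{small quantum product} on $H^*(X;\Q)[[q]]$ is defined by
$$\int_X (a*b)\,c=\sum_{d\ge 0}\langle a,b,c\rangle_d\,q^d,$$
where $\langle\ldots\rangle_d$ is the genus zero Gromov--Witten invariant of degree $d$ with respect to $v$. Replacing $\langle a,b,c\rangle_d$ by $\sum_k\frac1{k!}\langle a,b,c,\tau,\ldots,\tau\rangle_d$, with $k$ copies of a formal even class $\tau$, one obtains the \emph{big quantum product} $*_\tau$. Both are associative deformations of the cup product.

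Let $SP^n(C_g)$ be the $n$-th symmetric product of a smooth projective curve of genus $g$. Its cohomology ring was found by Macdonald \cite{mcd}, and its small quantum cohomology was studied by Bertram and Thaddeus \cite{bt}. Using Brill--Noether theory, they computed the invariants of degrees $1$ and $2$, and all three-point invariants for $n\ge g-1$. This determines the quantum product unless $3g/4\le n<g-1$, and gives generators and relations unless $(4g-3)/5\le n<g-1$. In the remaining range the first Chern class is negative on rational curves, and the degrees that can contribute grow with $n$. To our knowledge, this range has stayed open.

The inequality $n<g-1$ is also the one that appears in gauge theory. For these $n$ the space $H^*(SP^n(C_g))$ is the Seiberg--Witten--Floer cohomology of $C_g\times S^1$ in a non-torsion spin$^c$ structure, and one motivation of \cite{bt} was the expectation that the pair-of-pants product corresponds to the quantum product. The analogous ring isomorphism in instanton theory is a theorem of Mu\~noz \cite{mu}. Mu\~noz and Wang \cite{mw} computed the Seiberg--Witten--Floer ring and wrote that it should be ``closely related (if not isomorphic)'' to the quantum cohomology.

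In this paper we determine the quantum cohomology ring for all $n<g-1$ and show that it is isomorphic to the ring of Mu\~noz and Wang. Our isomorphism rescales the classes of degree one by a nontrivial unit, and we prove that in general it cannot be chosen to fix them.

The plan of the computation is taken from the work of Chernykh and Gugnin \cite{chg} on bordism classes of symmetric products, which builds on \cite{mcd}. They start with $n\ge 2g$, where $SP^n(C_g)$ is a projective bundle over the Jacobian, and descend along the divisors $SP^{n-1}(C_g)\subset SP^n(C_g)$. Since the Chern roots of the bundle have square zero, any Hirzebruch genus becomes a single residue, which is then simplified by a change of variable. We carry out the same steps for Gromov--Witten invariants. The descent is provided by the quantum Lefschetz theorem \cite{cg}, at the price of a complicated mirror transformation. The change of variable removes this transformation from the ring structure.

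\section{Main results}

Let $g\ge2$ and $n\ge1$. Cohomology is taken with rational coefficients. Put
$$r=g-1-n,\qquad H=H^*(SP^n(C_g)),\qquad \Lambda=H^*(\Jac),$$
where $\Jac$ is the Jacobian of $C_g$. Thus $\Lambda$ is the exterior algebra on a symplectic basis $\xi_i,\xi'_i$, $1\le i\le g$. Put $s_i=\xi_i\xi_i'$ and $\theta=\sum s_i$. The Abel--Jacobi map $\pi\colon SP^n(C_g)\to\Jac$ makes $H$ a $\Lambda$-algebra. Let $v\in H^2(SP^n(C_g))$ be the class of the ample divisor $SP^{n-1}(C_g)$. We have $c_1(SP^n(C_g))=-rv-\theta$, and $\theta$ vanishes on rational curves, so the small quantum product is graded with $\deg q=-2r$. For $r>0$ it therefore preserves $H[q]$, and we denote the resulting ring by $QH^*(SP^n(C_g))$.

By Macdonald's theorem (\cite{mcd}, see also \cite[\S2]{bt}), the map $\Lambda[x]\to H$, $a\mapsto a(v)$, is surjective. For $r>0$ its kernel $\ia$ is generated by the elements
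\begin{equation}\label{mac}
\xi_P\,\xi'_{P'}\,x^l\prod_{i\in K}(x-s_i),\qquad l+|P|+|P'|+2|K|=n+1,
\end{equation}
where $l\ge0$, the sets $P,P',K\subset\{1,\ldots,g\}$ are disjoint, $\xi_P=\prod_{i\in P}\xi_i$ and $\xi'_{P'}=\prod_{i\in P'}\xi'_i$. The group $Sp(2g)$ acts on $\Lambda[x]$ and on $H$, fixing $x$, $v$ and $\theta$.

To treat the big product as well, let $R=\Q[[q,\tau_1,\ldots,\tau_m]]$, $m\ge 0$, with maximal ideal $\mm$. For a vector space $W$ we write $W_R=W[[q,\tau_1,\ldots,\tau_m]]$.

\begin{theorem}\label{th1}
Let $n<g-1$. Let $\mathcal A$ be the quotient of $\Lambda[x,q]$ by the relations $x^{n+1}=0$ and
\begin{equation}\label{rel}
\xi_P\,\xi'_{P'}\,x^l\prod_{i\in K}(x-s_i)=q\,\xi_P\,\xi'_{P'}\prod_{i\notin P\cup P'\cup K}(x+s_i),
\end{equation}
with $l,P,P',K$ as in \eqref{mac}.
\begin{enumerate}[label=(\alph*)]
\item There is an $Sp(2g)$-equivariant isomorphism of graded $\Q[q]$-algebras $\mathcal A\cong QH^*(SP^n(C_g))$.
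\item For every $\tau\in\mm H_R^{\ev}$ there is an isomorphism of $R$-algebras $\mathcal A\otimes_{\Q[q]}R\cong (H_R,*_\tau)$.
\end{enumerate}
Modulo $q$ and $\mm$, respectively, these are Macdonald's isomorphism.
\end{theorem}

A presentation does not by itself give the Gromov--Witten invariants. We will derive Theorem \ref{th1} from a more precise statement, which does give them and holds for every $n$. Consider
$$y(x)=x^re^{\theta/x}=x^r\prod_{i=1}^g\Bigl(1+\frac{s_i}x\Bigr)\in\Lambda[x,x^{-1}],\qquad Y_d(x,z)=\prod_{j=1}^d y(x+jz),$$
where $Y_d$ is expanded in $\Lambda[x]((z^{-1}))$. Fix $\tau\in\mm\Lambda[x]^{\ev}_R$, and denote its image in $H_R$ also by $\tau$. Define $\Phi\in\mm\Lambda[x,z]_R^{\ev}$ and, for $a\in\Lambda[x]$, define $\Psi_a\in\Lambda[x,z]_R$ by
\begin{align}
\sum_{d\ge0}q^d\,Y_d(x,z)\,e^{\Phi(x+dz,z)/z}&=1+\frac{\tau}{z}+O(z^{-2}),\label{phi}\\
\sum_{d\ge0}q^d\,Y_d(x,z)\,e^{\Phi(x+dz,z)/z}\,\Psi_a(x+dz,z)&=a+O(z^{-1}).\label{psi}
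\end{align}
The left-hand side of \eqref{phi} is $1+\Phi/z$ plus terms which, modulo $\mm^{k+1}$, depend only on $\Phi$ modulo $\mm^k$. So \eqref{phi} is a recursion with a unique solution, and so is \eqref{psi}. For $\tau=0$ the coefficients of $\Phi$ are polynomials in $x,\theta,z$ that depend only on $r$. Finally, put
$$t=\Phi(x,0),\qquad \rho=\frac{\partial\Phi}{\partial z}(x,0),\qquad \hat a=\Psi_a(x,0),\qquad \omega=\frac{e^{2\rho}\,y\,dx}{1-q\,e^{t'}y},$$
where $t'=\partial t/\partial x$. Notice that $\hat a\equiv a$ modulo $\mm$. The symbol $\res$ stands for the residue at $x=0$.

\begin{theorem}\label{th2}
\begin{enumerate}[label=(\alph*)]
\item There is a homomorphism of $\Lambda_R$-algebras $\kappa\colon\Lambda[x]_R\to(H_R,*_\tau)$ such that
$$\kappa(\hat a)=a(v)\ \ (a\in\Lambda[x]),\qquad \int_{SP^n(C_g)}\kappa(b)=\int_\Jac\res\,b\,\omega\ \ (b\in\Lambda[x]_R).$$
In particular, for all $a_1,\ldots,a_k\in\Lambda[x]$,
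$$\int_{SP^n(C_g)}a_1(v)*_\tau\cdots*_\tau a_k(v)=\int_\Jac\res\,\frac{\hat a_1\cdots\hat a_k\,e^{2\rho}\,y\,dx}{1-q\,e^{t'}y}.$$
\item At $x=v$ the left-hand side of \eqref{phi} is Givental's $J$-function $J(\tau)$ of $SP^n(C_g)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
The following cases are worked out in the Appendix. Put $y_i=\res x^iy\,dx=\theta^{r+1+i}/(r+1+i)!$ (zero if the exponent is negative). Then
$$v^k*v^l=v^{k+l}+q\sum_{i=0}^{k-1}\bigl(y_{i+l}\,v^{k-1-i}-y_i\,v^{k+l-1-i}\bigr)+O(q^2).$$
For $g=n=2$ this gives $v*v=v^2+q(\theta-v)$, in agreement with \cite[\S2]{bt}. For $r=1$ we find
$$\begin{array}{c|ccc}
(g,n,d)&(6,4,1)&(7,5,2)&(8,6,3)\\ \hline
\langle v,v,v\rangle_d&5&42&3941/9
\end{array}$$
The first number counts the pencils of degree $4$ on a general curve of genus $6$. The last one belongs to the smallest case not covered by \cite{bt}.
\end{example}

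\begin{proof}[Deduction of Theorem \ref{th1} from Theorem \ref{th2}]
Let $a$ be the element \eqref{mac}. We have $\xi_is_i=\xi_i's_i=0$, $(x-s_i)(1+s_i/x)=x$ and $l+r+|K|=g-|P|-|P'|-|K|$. Hence $ay$ is a polynomial, and relation \eqref{rel} reads $a=q\,ay$.

Lift $\tau$ to $\mm\Lambda[x]_R^{\ev}$. We claim that there are unique $h\in1+\mm\Lambda_R^{\ev}$ and $b\in\mm\Lambda[x]_R^{\ev}$ with
\begin{equation}\label{norm}
t'=\log h+\theta b-r\log(1+xb).
\end{equation}
Indeed, the right-hand side is $\log h+(\theta-rx)b$ plus terms of order at least two in $b$. As $r\ne0$, at each order in $\mm$ the equation is a division with remainder by $\theta-rx$. In the new variable $\tilde x=x/(1+xb)$, equation \eqref{norm} says that
\begin{equation}\label{change}
e^{t'}y(x)=h\,y(\tilde x).
\end{equation}

Put $\lambda=h^{1/r}$ and define an $R$-algebra endomorphism $\sigma$ of $\Lambda[x]_R$ by
$$\sigma(\xi_i)=\lambda^{1/2}\xi_i,\qquad\sigma(\xi'_i)=\lambda^{1/2}\xi'_i,\qquad\sigma(x)=\lambda\tilde x.$$
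It is the identity modulo $\mm$, and it extends to $\Lambda[x,x^{-1}]_R$. Since $\sigma(\theta)=\lambda\theta$, we have $\sigma(y)=\lambda^ry(\tilde x)=e^{t'}y$. Therefore the form
$$\sigma(a-q\,ay)\,\omega=\sigma(a)\,e^{2\rho}\,y\,dx=\sigma(ay)\,e^{2\rho-t'}dx$$
has no pole. The form $\sigma(x^{n+1})\,\omega$ has no pole either, because $x^{n+1}y^{k+1}=x^{g+kr}e^{(k+1)\theta/x}$ is a polynomial for each $k\ge0$.

Modulo $\mm$ the map $\kappa$ is Macdonald's map, so it is surjective. If $f\omega$ has no pole, then $\int\kappa(f)*_\tau\kappa(f_1)=0$ for all $f_1$, and hence $\kappa(f)=0$ by Poincar\'e duality. Thus $\kappa\sigma$ induces a homomorphism $\mathcal A\otimes_{\Q[q]}R\to(H_R,*_\tau)$. It is bijective modulo $\mm$, its source is a finitely generated $R$-module, and its target is free. By Nakayama's lemma it is an isomorphism, which proves (b).

Now let $R=\Q[[q]]$ and $\tau=0$, and put $\deg x=\deg z=2$. By uniqueness, the solutions of \eqref{phi}, \eqref{psi} and \eqref{norm} respect the grading and the action of $Sp(2g)$. Hence so does $\sigma$, and so does $\kappa$, which is determined by $\kappa(\hat a)=a(v)$. Homogeneous elements of $H[[q]]$ lie in $H[q]$, so $\kappa\sigma$ maps $\mathcal A$ to $H[q]$. The graded Nakayama lemma gives (a).
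\end{proof}

If the classes $\xi_i,\xi_i'$ are kept fixed, one power series in one variable remains in the answer.

\begin{corollary}\label{cor}
Let $n<g-1$. As a $\Lambda[q]$-algebra, $QH^*(SP^n(C_g))$ has the presentation of Theorem \ref{th1} with $q$ replaced by $qh$ in \eqref{rel}. Here
$$h=1+\gamma_r\,(q\theta^r)^2+\ldots,\qquad\gamma_r<0,$$
is a power series in $q\theta^r$ that depends only on $r$.
\end{corollary}

\begin{proof}
Repeat the argument above with the $\Lambda$-linear substitution $x\mapsto\tilde x$ in place of $\sigma$. By \eqref{change} it sends $hy$ to $e^{t'}y$, which gives the presentation. The series $h$ has degree zero and is computed from $r$ alone, with $\theta$ as a free variable. Write $t=\sum t_dq^d$. By Lemma \ref{t2} we have $t_1'=0$. So \eqref{norm} shows that $h$ has no term linear in $q$ and that its coefficient of $q^2$ is $t_2'(\theta/r)$. By the same lemma this is a negative multiple of $\theta^{2r}$.
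\end{proof}

\begin{remark}
It is known in general that the quantum Lefschetz theorem determines the ambient part of quantum cohomology through a Birkhoff factorization and the inversion of a mirror map \cite{cg, ir08}; for hypersurfaces of general type see Jinzenji \cite{ji}. Equations \eqref{phi} and \eqref{psi} are a scalar form of this procedure, and $\kappa$ plays the role of the quantum Kirwan map \cite{wo}. We have no closed expression for $\Phi$. The point of Theorem \ref{th1} is that the ring does not depend on it.
\end{remark}

\section{Preliminaries}

The geometry we need is due to Mattuck, Macdonald and Schwarzenberger; see also \cite[\S2]{bt} and \cite[\S3]{chg}.

\begin{fact}[\cite{mat}, \cite{mcd}, \cite{sch}]\label{geom}
Let $N\ge2g$. Then $\pi\colon SP^N(C_g)\to\Jac$ is the bundle of lines in a vector bundle $V$ of rank $N-g+1$, with $c(V)=\prod(1-s_i)=e^{-\theta}$ and $c_1(\mathcal O(1))=v$.

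For $n<N$ and distinct points $p_1,\ldots,p_{N-n}\in C_g$, adding these points identifies $SP^n(C_g)$ with the transverse intersection of the divisors $p_i+SP^{N-1}(C_g)$, each of class $v$. The classes $v,\xi_i,\xi_i'$ restrict to the classes of the same names.
\end{fact}

In terms of residues this takes the following form.

\begin{lemma}\label{l1}
For every $n$ and every $a\in\Lambda[x]$,
$$\int_{SP^n(C_g)}a(v)=\int_\Jac\res\,a\,y\,dx.$$
Consequently, $a(v)=0$ if and only if $ay$ is a polynomial.
\end{lemma}

\begin{proof}
For $n\ge 2g$ the class $\pi_*(v^{n-g+k})$ is the component $\theta^k/k!$ of $c(V)^{-1}$, and this is $\res x^{n-g+k}y\,dx$. Passing from $n$ to $n-1$ multiplies the integrand on the left by $v$ and multiplies $y$ by $x$. The last claim follows from Poincar\'e duality in $H$ and in $\Lambda$, since $\Lambda[x]\to H$ is surjective.
\end{proof}

Next we recall Givental's formalism for a pair $(X,v)$ as in the Introduction. Here the Novikov variable will be denoted by $Q$, and it is independent of $q$. Let $(a,b)=\int_Xab$. For a formal even class $\mu$ define an operator $M_\mu=M_\mu(z)$ on $H^*(X)$ by
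$$(M_\mu a,b)=(a,b)+\sum_{(d,k)\ne(0,0)}\frac{Q^d}{k!}\Bigl\langle a,\underbrace{\mu,\ldots,\mu}_{k},\frac b{z-\psi}\Bigr\rangle_d,$$
where $\psi$ is the cotangent line class at the last marked point. The \emph{$J$-function} is $J(\mu)=M_\mu1$.

\begin{fact}[\cite{gi96}, \cite{cg}; see also {\cite[\S2]{ir23}}]\label{giv}
We have $M_\mu={\rm id}+O(z^{-1})$ and $J(\mu)=1+\mu/z+O(z^{-2})$. For classes $a,b,c\in H^*(X)$ with $c$ even,
\begin{gather*}
z\partial_cM_\mu b=M_\mu(c*_\mu b),\qquad (v+zQ\partial_Q)M_\mu b=M_\mu(v*_\mu b),\\
(M_\mu(-z)a,M_\mu(z)b)=(a,b),
\end{gather*}
where $\partial_c$ is the derivative with respect to $\mu$ in the direction $c$.
\end{fact}

Let $S=R[[Q]]$, with maximal ideal $\mathfrak n$. We say that $f\in H^*(X)[z,z^{-1}]_S$ \emph{lies on the cone} of $X$ if
$$f=M_\mu w\quad\text{for some}\quad \mu\in\mathfrak nH^{\ev}(X)_S,\quad w\in1+\mathfrak nH^{\ev}(X)[z]_S.$$
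Up to the factor $z$ and the sign of $z$, this is the standard description of Givental's Lagrangian cone by its ruling, see \cite{cg} and \cite[\S2.7]{ir23}. We use the quantum Lefschetz theorem in the following form, which requires no positivity of the first Chern class.

\begin{fact}[{\cite[Theorem 2]{cg}, \cite[Theorem 1.1]{co}}]\label{ql}
Let $Z\subset X$ be a transverse intersection of $l$ smooth divisors of class $v$, and let $J(0)=\sum Q^dJ_d$ be the $J$-function of $X$ at $\mu=0$. Then
$$\sum_{d\ge0}Q^d\,J_d|_Z\prod_{j=1}^d(v+jz)^l$$
lies on the cone of $Z$.
\end{fact}

For symmetric products the Jacobian contributes only scalars.

\begin{lemma}\label{l2}
For $X=SP^n(C_g)$ the operator $M_\mu$ is $\Lambda$-linear, and $\lambda*_\mu a=\lambda a$ for $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
An abelian variety contains no rational curves. So on a moduli space of genus zero stable maps the compositions of all evaluation maps with $\pi$ coincide. Hence a factor from $\Lambda$ can be moved from one insertion to another, with the usual sign. This gives the first claim, and also $\lambda*_\mu a=\lambda(1*_\mu a)=\lambda a$.
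\end{proof}

\section{Proof of the main results}

Put $D=v+zQ\partial_Q$. On the coefficient of $Q^d$ this operator acts as multiplication by $v+dz$. We first descend from the projective bundle.

\begin{lemma}\label{l3}
The series $I=\sum_{d\ge0}Q^dY_d(v,z)$ lies on the cone of $SP^n(C_g)$.
\end{lemma}

\begin{proof}
\emph{Case $n\ge2g$.} Put $k=n-g+1=-r$, so that $\deg Q=2k$. For degree reasons $v*v^{j-1}=v^j$ for $j<k$, and $v*v^{k-1}=v^k+cQ$ with $c=\langle v,v^{k-1},{\rm pt}\rangle_1$. The curves of degree one are the lines in the fibers $\C P^{k-1}$ of $\pi$, and they are unobstructed. Two points of a fiber lie on one line, so $c=1$.

By Theorem \ref{giv}, the series $J(0)=\sum Q^dJ_d$ satisfies $D^jJ(0)=M_0v^j$ for $j<k$ and $D^kJ(0)=M_0(v^k+Q)$. Now $\chi(x)=1/y(x)=x^ke^{-\theta/x}$ is a monic polynomial of degree $k$, and $\chi(v)=0$ by Lemma \ref{l1}. Using Lemma \ref{l2} we get $\chi(D)J(0)=QJ(0)$, that is, $J_d=y(v+dz)J_{d-1}$. Thus $I=J(0)$.

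\emph{Case $n<2g$.} Embed $SP^n(C_g)$ in $SP^{2g}(C_g)$ as in Theorem \ref{geom} and apply Theorem \ref{ql} with $l=2g-n$. The result is $I$, since the function $y$ for $n$ points is $x^l$ times the function $y$ for $2g$ points.
\end{proof}

\begin{remark}
The first case is also an instance of the mirror theorem for projective bundles \cite{ik}.
\end{remark}

Let $f=M_\mu w$ lie on the cone. By Theorem \ref{giv} and the chain rule, $DM_\mu=M_\mu\nabla_\mu$, where
$$\nabla_\mu=(v+Q\partial_Q\mu)*_\mu{}+zQ\partial_Q.$$
Both $D$ and $\nabla_\mu$ commute with $z$ and with $\Lambda_R$. So by Lemma \ref{l2}, for every $\Psi\in\Lambda[x,z]_R$,
\begin{equation}\label{inter}
\Psi(D,z)f=M_\mu\bigl(\Psi(\nabla_\mu,z)w\bigr).
\end{equation}

The next lemma is Givental's reconstruction principle \cite{gi16} (see also \cite{cg, ck}), with coefficients in $\Lambda$.

\begin{lemma}\label{l4}
If $f$ lies on the cone of $SP^n(C_g)$ and $\Phi\in\mm\Lambda[x,z]_R^{\ev}$, then $e^{\Phi(D,z)/z}f$ lies on the cone.
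\end{lemma}

\begin{proof}
We look for $\mu(\varepsilon)$ and $w(\varepsilon)$, polynomial in $\varepsilon$ modulo each power of $\mathfrak n$, such that $f=M_{\mu(0)}w(0)$ and
$$\dot\mu*_\mu w+z\dot w=\Phi(\nabla_\mu,z)w.$$
The element $w|_{z=0}$ is invertible for $*_\mu$. So setting $z=0$ expresses $\dot\mu$ through $(\mu,w)$. What remains of the equation is divisible by $z$ and expresses $\dot w$ through $(\mu,w)$. Since $\Phi$ vanishes modulo $\mathfrak n$, both expressions vanish modulo $\mathfrak n$, and modulo $\mathfrak n^{k+1}$ they depend only on $(\mu,w)$ modulo $\mathfrak n^k$. Hence the system is solved by successive integration.

By Theorem \ref{giv} and \eqref{inter}, the series $f(\varepsilon)=M_{\mu(\varepsilon)}w(\varepsilon)$ satisfies $z\dot f=\Phi(D,z)f$. The only solution with $f(0)=f$ is $e^{\varepsilon\Phi(D,z)/z}f$. It remains to put $\varepsilon=1$.
\end{proof}

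\begin{proof}[Proof of Theorem \ref{th2}]
Let $\Phi$ be the solution of \eqref{phi}, and put $F(x,z)=e^{\Phi(x,z)/z}$. By Lemmas \ref{l3} and \ref{l4},
$$f=F(D,z)I=\sum_{d\ge0}Q^d\,Y_d(v,z)F(v+dz,z)=M_\mu w$$
for some $\mu$ and $w$. A bar will denote the substitution $Q=q$, made after all differentiations. From now on $M_\tau$ and $*_\tau$ are taken with Novikov variable $q$.

\smallskip
\emph{The $J$-function.} Consider the map which sends $W\in H[z]_R$ to the part of $\overline{M_\mu}W$ with nonnegative powers of $z$. It is the identity modulo $\mm$, hence bijective, and it fixes $H_R$. Therefore
\begin{equation}\label{uniq}
\overline{M_\mu}W=c+O(z^{-1}),\quad c\in H_R\qquad\Longrightarrow\qquad W=c.
\end{equation}
By \eqref{phi} we have $\bar f=1+\tau/z+O(z^{-2})$. So $\bar w=1$, and comparing the coefficients of $z^{-1}$ gives $\bar\mu=\tau$. Thus $\bar f=M_\tau1$, which is (b).

\smallskip
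\emph{The homomorphism.} Let $\kappa\colon\Lambda[x]_R\to(H_R,*_\tau)$ be the continuous $\Lambda_R$-algebra homomorphism with $\kappa(x)=\overline{v+Q\partial_Q\mu}$. For $\Psi\in\Lambda[x,z]_R$ put $W_\Psi=\overline{\Psi(\nabla_\mu,z)w}\in H[z]_R$. Modulo $z$ the operator $\nabla_\mu$ is a quantum multiplication, and $\bar w=1$. Together with \eqref{inter} this gives
\begin{equation}\label{W}
W_\Psi|_{z=0}=\kappa(\Psi(x,0)),\qquad
M_\tau W_\Psi=\sum_{d\ge0}q^d\,Y_d(v,z)F(v+dz,z)\Psi(v+dz,z).
\end{equation}
For $\Psi=\Psi_a$, equations \eqref{psi} and \eqref{uniq} give $W_\Psi=a(v)$. Hence $\kappa(\hat a)=a(v)$.

\smallskip
\emph{The residue.} This step is modelled on Givental's polynomiality computation in \cite{gi96}. Take $\Psi=b\in\Lambda[x]_R$. By the last identity of Theorem \ref{giv},
$$\int_{SP^n(C_g)}W_b=\bigl(M_\tau(-z)1,\ M_\tau(z)W_b\bigr).$$
Insert \eqref{W} in both arguments and apply Lemma \ref{l1}. The right-hand side becomes
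$$\sum_{i,k\ge0}q^{i+k}\int_\Jac\res\ \prod_{j=-i}^ky(x+jz)\cdot F(x-iz,-z)F(x+kz,z)\,b(x+kz)\,dx.$$
Here, for $j\ne0$, the expansion of $y(x+jz)$ in $z^{-1}$ is its Taylor expansion at $x=0$. Put $d=i+k$. After a shift of $x$, the residue in the $(i,k)$ term is the residue at $x=-iz$ of
$$\Omega_d=\prod_{j=0}^dy(x+jz)\cdot\exp\Bigl(\frac{\Phi(x+dz,z)-\Phi(x,-z)}z\Bigr)\,b(x+dz).$$
Each coefficient of $\Omega_d$ with respect to the variables of $R$ is a rational function of $x$ with values in $\Lambda\otimes\Q(z)$, and its finite poles lie among $0,-z,\ldots,-dz$. So the sum over $i+k=d$ is the coefficient of $x^{-1}$ in the expansion of $\Omega_d$ at $x=\infty$.

All coefficients of this expansion are polynomial in $z$, and at $z=0$ it equals $y^{d+1}(e^{t'})^de^{2\rho}\,b$. Setting $z=0$ and using \eqref{W}, we obtain
$$\int_{SP^n(C_g)}\kappa(b)=\sum_{d\ge0}\int_\Jac\res\,b\,e^{2\rho}\,y\,(qe^{t'}y)^d\,dx=\int_\Jac\res\,b\,\omega.\qedhere$$
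\end{proof}

\section{The Mu\~noz--Wang question on the Seiberg--Witten--Floer ring}

In this section $r\ge1$. Let $V_r$ be the rational Seiberg--Witten--Floer cohomology ring of $C_g\times S^1$ in the spin$^c$ structure with first Chern class $2r\,{\rm PD}[S^1]$. It is an algebra over the exterior algebra of $H_1(C_g)$, which we identify with $\Lambda$ by Poincar\'e duality. Let $x\in V_r$ be the class associated with a point.

Denote by $\Lambda_0^k$ the kernel of $\theta^{g-k+1}$ on $\Lambda^k$, $0\le k\le g$. The polynomials $\Pi_l^m(s)=\sum_{i=0}^l\binom li\binom mi^{-1}s^i/i!$ give the classical Pad\'e approximants of the exponential:
\begin{equation}\label{pade}
\Pi^m_l(-s)\,e^s\equiv\Pi^m_{m-l}(s)\pmod{s^{m+1}}.
\end{equation}
In this notation the result of Mu\~noz and Wang is as follows.

\begin{fact}[{\cite[Theorems 1.7 and 1.8]{mw}}]\label{mw}
We have $\dim V_r=\dim H$. The ring $V_r$ is the quotient of $\Lambda[x]$ by the sum over $k$ of the subspaces $\Lambda_0^k\cdot(\mathcal R_k,\theta\mathcal R_{k+1},x^{n+1},\theta^{n+1})$, where the parentheses denote an ideal of $\Q[x,\theta]$. Here $\mathcal R_k=1$ for $k>n$, and for $k\le n$
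$$\mathcal R_k=x^l\,\Pi^{g-k}_{n-k-l+1}(-\theta/x)-x^{l+r}\,\Pi^{g-k}_{l+r}(\theta/x),\qquad l=\Bigl\lfloor\frac{n-k}2\Bigr\rfloor+1.$$
\end{fact}

\begin{theorem}\label{th3}
\begin{enumerate}[label=(\alph*)]
\item There is an $Sp(2g)$-equivariant isomorphism of $\Z/2r$-graded rings $V_r\cong QH^*(SP^n(C_g))|_{q=1}$.
\item If $g\ge22r+4$, then there is no isomorphism of $\Z/2$-graded $\Lambda$-algebras $V_r\cong QH^*(SP^n(C_g))|_{q=c}$, even over $\C$ and with any $c\in\C^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The isomorphism in (a) is obtained by comparing presentations. By (b), a construction that respects both the products and the action of $H_1(C_g)$ cannot exist in general. We have not tried to optimize the bound on $g$.
\end{remark}

\begin{proof}
Let $B=\Lambda[[x]]$. For a polynomial $\eta$ in $\theta$ with nonzero constant term, put
$$\omega_\eta=\sum_{k\ge1}(\eta y)^k\,dx\in\Lambda((x))\,dx,\qquad K_\eta=\{f\in B\mid f\omega_\eta\text{ has no pole}\},\qquad A_\eta=B/K_\eta.$$
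We have $x^{n+1}\in K_\eta$, and $K_\eta=(1-\eta y)\,\ia B$. Indeed, the inclusion $\supset$ follows from Lemma \ref{l1}. Conversely, if $f\in K_\eta$, then $a=f/(1-\eta y)$ and $ay$ have no poles, so $a\in\ia B$.

Since $y$ has positive degree, the lowest-degree terms of the elements of $K_\eta$ are the homogeneous elements of $\ia$. So the graded ring associated with the degree filtration of $A_\eta$ is $H$. By Theorem \ref{th1}, $QH^*(SP^n(C_g))|_{q=1}$ is isomorphic to $\mathcal A|_{q=1}=A_1$.

\smallskip
(a) We check that the relations of Theorem \ref{mw} lie in $K_1$. Let $\lambda\in\Lambda$ be annihilated by $\theta^{g-k+1}$, as are the elements of $\Lambda_0^k$ and of $\theta\Lambda_0^{k-1}$. If $k\le n$, put $a=\lambda x^l\,\Pi^{g-k}_{n-k-l+1}(-\theta/x)\in\Lambda[x]$. As $(n-k-l+1)+(l+r)=g-k$, formula \eqref{pade} shows that $ay$ is a polynomial and that $\lambda\mathcal R_k=a-ay\in K_1$.

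If $k>n$, then $\theta^{r+1}\lambda=0$. So no $\lambda y^j$ with $j\ge1$ has a pole, and $\lambda\in K_1$. The same applies to $\lambda=\theta^{n+1}$. We obtain a surjection of $\Lambda$-algebras $V_r\to A_1$, and it is bijective because the dimensions agree.

\smallskip
(b) We work over $\C$. By Corollary \ref{cor}, the $\Lambda$-algebra $QH^*(SP^n(C_g))|_{q=c}$ is $A_\eta$ with
$$\eta=c\,\bigl(1+\gamma_rc^2\theta^{2r}+O(\theta^{3r})\bigr),\qquad\gamma_r\ne0.$$
Suppose that $\iota\colon A_\eta\to A_1$ is an isomorphism of $\Z/2$-graded $\Lambda$-algebras. Lift $\iota(x)$ to an even element $\varphi\in B$. As $x$ is nilpotent, $\varphi=\alpha x+\beta+\ldots$ with $\alpha\in\C$ and $\beta\in\Lambda^2$, the dots having degree at least $4$. The ideal $\ia$ is zero in degrees $\le2$, so surjectivity of $\iota$ forces $\alpha\ne0$. Hence the substitution $\varphi^*$ is an automorphism of $B$ and of $\Lambda((x))$, and $\varphi^*K_\eta=K_1$.

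It follows that the functional $f\mapsto\int_\Jac\res f\,\varphi^*\omega_\eta$ descends to $A_1$. The pairing $\int_\Jac\res f_1f_2\,\omega_1$ on $A_1$ is perfect. So there is an even $u\in B$, unique modulo $K_1$, such that
\begin{equation}\label{star}
\varphi^*\omega_\eta-u\,\omega_1\quad\text{has no pole}.
\end{equation}

\emph{1) The linear part.} Let $u_0\in\C$ be the constant term of $u$. The lowest-degree part of \eqref{star} says that $c\,y(\alpha x+\beta)\,\alpha\,dx-u_0\,y\,dx$ has no pole. Multiplying by $f(\alpha x+\beta)$ and taking residues, we get
$$c\res f(x)\,y\,dx=u_0\res f(\alpha x+\beta)\,y\,dx,\qquad f\in\Lambda[x].$$
Put $m=r+2$. For $f=1$ we obtain $u_0=c$. For $f=x$ we obtain $\theta^{r+1}\bigl(\beta-(1-\alpha)\theta/m\bigr)=0$, so $\beta=(1-\alpha)\theta/m$ by the hard Lefschetz theorem. Thus the substitution $x\mapsto\alpha x+\beta$ multiplies $x-\theta/m$ by $\alpha$. The residues of $(x-\theta/m)^ky\,dx$ for $k=2,3$ are
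$$-\frac{\theta^{r+3}}{(r+1)!\,m^2(m+1)},\qquad\frac{4\,\theta^{r+4}}{(r+1)!\,m^3(m+1)(m+2)}.$$
Both are nonzero, so $\alpha^2=\alpha^3=1$. Hence $\alpha=1$ and $\beta=0$.

\smallskip
\emph{2) Reduction to the equivariant case.} Let $U$ be the algebraic group of automorphisms of the $\Z/2$-graded $\Lambda$-algebra $A_1$. Step 1 applies equally with $\eta=1$. It shows that $U$ acts trivially on the associated graded ring, so $U$ is unipotent.

The group $G=Sp(2g,\C)$ acts on $A_1$ and on $A_\eta$. Then $G$ and $\iota G\iota^{-1}$ are two Levi subgroups of $U\rtimes G$, so they are conjugate by an element of $U$ \cite{mo}. After composing $\iota$ with this element, we may assume that $\iota$ is equivariant. Then $\iota(x)$ is invariant. Since $\Lambda^G$ is generated by $\theta$, complete reducibility allows us to choose $\varphi$, and then $u$, to be polynomials in $x$ and $\theta$.

\smallskip
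\emph{3) Separation of the exponentials.} Regard $\theta$ as a free variable and put $s=\theta/x$, so that $y=x^re^s$. By step 1,
$$\varphi/x=1+\sum_{j\ge1}p_j(s)\,x^j,\qquad\deg p_j\le j+1\le 2j.$$
Let $\varphi'$ be the derivative in $x$ at fixed $\theta$. The form in \eqref{star} is $\sum_{k\ge1}y^kE_k\,dx$, where
$$E_k=\varphi'\,T^k-u,\qquad T=\eta\,\frac{y(\varphi)}{y(x)}=\eta\,\Bigl(\frac\varphi x\Bigr)^r\exp\Bigl(s\Bigl(\frac x\varphi-1\Bigr)\Bigr).$$
The power series in $x$ whose $j$-th coefficient is a polynomial in $s$ of degree at most $3j$ form a ring. It contains $\eta$, $u$, $\varphi'$, $\varphi/x$ and $s(x/\varphi-1)$, and hence all $E_k=\sum_jE_{k,j}(s)x^j$.

Fix $0\le j\le3r$ and take the coefficient of $x^{r+j}$. The only relation on $\theta$ in $\Lambda$ is $\theta^{g+1}=0$. So \eqref{star} gives a polynomial $p(s)$ of degree at most $r+j\le4r$ with
$$p(s)+\sum_{k=1}^4E_{k,\,j-(k-1)r}(s)\,e^{ks}\equiv0\pmod{s^{g+1}},$$
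where terms with a negative index are zero. The five polynomial coefficients have degrees at most $4r,9r,6r,3r,0$. Hence the left-hand side satisfies a linear differential equation with constant coefficients of order $22r+5\le g+1$. It therefore vanishes identically, and so does each of the five polynomials. In particular, $E_2-E_1=\varphi'\,T(T-1)$ is divisible by $x^{2r+1}$.

\smallskip
\emph{4) Conclusion.} Since $\varphi'$ and $T$ are invertible, $T\equiv1$ modulo $x^{2r+1}$. So $c=1$, and taking logarithms we get
$$\gamma_r\,s^{2r}x^{2r}+r\log\frac\varphi x+s\Bigl(\frac x\varphi-1\Bigr)\equiv0\pmod{x^{2r+1}}.$$
By induction on $j<2r$, the coefficient of $x^j$ is $(r-s)p_j(s)$, and so $p_j=0$. The coefficient of $x^{2r}$ then gives $\gamma_rs^{2r}+(r-s)p_{2r}(s)=0$. At $s=r$ this contradicts $\gamma_r\ne0$.
\end{proof}

\begin{remark}
The $\Lambda$-algebra $V_r$ does occur at another point of the big quantum cohomology. Solve $\sum q^dY_d(x,z)F(x+dz,z)=1+O(z^{-1})$ for $F\in1+q\Lambda[x,z][[q]]$, and let $\tau$ be the coefficient of $z^{-1}$ in this sum. Then $\Phi=z\log F$ solves \eqref{phi}, so $t=0$ and $\sigma={\rm id}$ in the deduction of Theorem \ref{th1}. As $\tau$ is homogeneous of degree $2$, we may put $q=1$, and $\kappa$ gives a $\Lambda$-linear isomorphism $V_r\cong(H,*_\tau)|_{q=1}$.
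\end{remark}

\section{Appendix: the first terms of the recursion}

In this appendix $\tau=0$ and $\Phi=\sum\Phi_dq^d$. For a Laurent polynomial $f(x)$ we denote by $f_+$ its polynomial part and put $f_-=f-f_+$. Thus $y_-=\sum_{i\ge0}y_ix^{-i-1}$.

\begin{lemma}\label{t2}
We have $\Phi_1=-zy_+(x+z)-y_0$ and
$$t_2(x)=-\frac12\res_{\zeta=0}\,y_+\Bigl(\frac{x+\zeta}2\Bigr)\,y(\zeta)\,d\zeta.$$
In particular $t_1'=0$, and for $r\ge1$ the element $t_2'(\theta/r)$ is a negative multiple of $\theta^{2r}$.
\end{lemma}

\begin{proof}
The coefficient of $q$ in \eqref{phi} gives $y(x+z)+\Phi_1/z=O(z^{-2})$, which is the first formula. Now multiply \eqref{phi} by $e^{qy_0/z}$. Write the result as $\sum G_dq^d=1+qy_0/z+O(z^{-2})$, and put $e^{(\Phi+qy_0)/z}=\sum F_dq^d$. Then $F_1=-y_+(x+z)$, $F_2=\Phi_2/z+F_1^2/2$, and
\begin{equation}\label{G}
\begin{gathered}
G_1=y_-(x+z),\qquad G_2=y(x+z)\,y_-(x+2z)+F_2,\\
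G_3=y(x+z)\,y(x+2z)\,y_-(x+3z)+y(x+z)F_2(x+z,z)+F_3.
\end{gathered}
\end{equation}
Since $G_2=O(z^{-2})$, the element $-t_2$ is the coefficient of $z^{-1}$ in $y_+(x+z)\,y_-(x+2z)$. The substitution $\zeta=x+2z$ gives the second formula. Finally, $t_2'$ is homogeneous of degree $2r$ in $x$ and $\theta$, all coefficients of $y$ are positive, and $y_+'\ne0$ for $r\ge1$.
\end{proof}

\begin{proof}[Computations for Example \ref{ex}]
The coefficient of $q$ in \eqref{psi} gives $\hat a=a-q\,(ay_-)_++O(q^2)$. So the coefficient of $q$ in $v^k*v^l$ is the value at $x=v$ of
$$(x^{k+l}y_-)_+-x^k(x^ly_-)_+-x^l(x^ky_-)_+,$$
which is the stated sum.

Now let $r=1$. Then $y(x+z)=z+L+\sum_{k\ge0}m_kz^{-k-1}$, where
$$L=x+\theta,\qquad m_k=\sum_{i=0}^k\binom ki(-x)^{k-i}\frac{\theta^{i+2}}{(i+2)!}.$$
From $G_2=O(z^{-2})$ we get $F_2=-m_0/2+t_2/z$ with $t_2=-m_1/4-Lm_0/2$. Hence $F_2(x+z,z)=-3m_0/4+t_2/z$. Moreover, $F_3$ has no term with $z^{-2}$. Let $j_d$ be the coefficient of $q^dz^{-2}$ in \eqref{phi}. It is the coefficient of $z^{-2}$ in $G_d$, except that for $d=2$ one must subtract $m_0^2/2$. So \eqref{G} gives
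$$j_1=m_1,\qquad j_2=\frac{m_2}8+\frac{Lm_1}4,\qquad j_3=\frac{2m_3}{81}+\frac{Lm_2}9+\frac{L^2m_1}9+\frac{m_0m_1}{36}.$$
By Theorem \ref{th2} (b) and the string and divisor equations, $\langle v,v,v\rangle_d=d^2\int v\,j_d(v)$. By Lemma \ref{l1}, $\int v^{n-k}\theta^k=g!/(g-k)!$. In the three cases of the table we obtain
$$20-15=5,\qquad4\Bigl(-\frac{14}8+\frac{49}4\Bigr)=42,\qquad9\Bigl(-\frac{28}{81}-\frac{126}9+\frac{532}9+\frac{140}{36}\Bigr)=\frac{3941}9.\qedhere$$
\end{proof}

\begin{thebibliography}{ChG26}

\bibitem[BT01]{bt} A. Bertram, M. Thaddeus, \emph{On the quantum cohomology of a symmetric product of an algebraic curve}, Duke Math. J. 108:2 (2001), 329--362.

\bibitem[ChG26]{chg} G. S. Chernykh, D. V. Gugnin, \emph{On bordism classes of symmetric products of surfaces}, arXiv:2611.07813.

\bibitem[CK16]{ck} I. Ciocan-Fontanine, B. Kim, \emph{Big $I$-functions}, Adv. Stud. Pure Math. 69 (2016), 323--347.

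\bibitem[Co14]{co} T. Coates, \emph{The quantum Lefschetz principle for vector bundles as a map between Givental cones}, arXiv:1405.2893.

\bibitem[CG07]{cg} T. Coates, A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) 165 (2007), 15--53.

\bibitem[Gi96]{gi96} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices 1996, no. 13, 613--663.

\bibitem[Gi15]{gi16} A. Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, arXiv:1506.06431.

\bibitem[Ir08]{ir08} H. Iritani, \emph{Quantum $D$-modules and generalized mirror transformations}, Topology 47 (2008), 225--276.

\bibitem[Ir23]{ir23} H. Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[IK23]{ik} H. Iritani, Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[Ji00]{ji} M. Jinzenji, \emph{On the quantum cohomology rings of general type projective hypersurfaces and generalized mirror transformation}, Internat. J. Modern Phys. A 15 (2000), 1557--1595.

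\bibitem[Mcd62]{mcd} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[Mat61]{mat} A. Mattuck, \emph{Picard bundles}, Illinois J. Math. 5 (1961), 550--564.

\bibitem[Mo56]{mo} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem[Mu99]{mu} V. Mu\~noz, \emph{Quantum cohomology of the moduli space of stable bundles over a Riemann surface}, Duke Math. J. 98 (1999), 525--540.

\bibitem[MW05]{mw} V. Mu\~noz, B.-L. Wang, \emph{Seiberg--Witten--Floer homology of a surface times a circle for non-torsion spin$^c$ structures}, Math. Nachr. 278 (2005); theorem numbers refer to arXiv:math/9905050.

\bibitem[Sch63]{sch} R. L. E. Schwarzenberger, \emph{Jacobians and symmetric products}, Illinois J. Math. 7 (1963), 257--268.

\bibitem[Wo15]{wo} C. T. Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I}, Transform. Groups 20 (2015), 507--556.

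\end{thebibliography}
\end{document}
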